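\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Jirr}{\mathcal{J}_{irr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\x}{\mathbf{x}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[The product formula for Hamiltonian fibrations]{A short proof of the product formula for Gromov--Witten invariants of Hamiltonian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
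We give a short proof, by classical methods, of Hyvrier's product formula for genus zero Gromov--Witten invariants of Hamiltonian fibrations. The constraints are imposed in the base first, which leaves finitely many spheres. Transversality for fibered almost complex structures is then needed only above these spheres.
\end{abstract}

\maketitle

\section{Introduction}

This note is about genus zero Gromov--Witten invariants of Hamiltonian fibrations over a symplectic base. For a closed symplectic manifold $X$, the invariant $\la c_1,\dots,c_l\ra^X_{0,l,A}$ is the signed number of holomorphic spheres in the class $A$ whose $l$ marked points lie on cycles representing $c_1,\dots,c_l\in H_*(X)$, homology being taken modulo torsion.

The invariants of a product are governed by those of its factors, by work of Ruan--Tian \cite{RT} and Kontsevich--Manin \cite{KM}. Lalonde and McDuff \cite[\S4.2]{LM} proposed that a factorization persists for Hamiltonian fibrations, with the counts of sections studied in \cite{Se,LMP} as the second factor. Hyvrier \cite[Theorem A]{H} proved such a formula. Our purpose is to give a simpler proof of his theorem.

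\medskip
\noindent\textbf{Hamiltonian fibrations.}
Throughout, $(B,\omega_B)$ and $(F,\omega)$ are closed connected symplectic manifolds, $\dim F=2n$, and $\pi:P\to B$ is a fibration with fiber $F$ and structure group $\Ham(F,\omega)$. We write $F_b=\pi^{-1}(b)$, and $c^v$ for the first Chern class of the vertical bundle $T^vP$. The fiber is \emph{semi-positive relative to $P$} if, for all $A\in\pi_2(F)$,
\begin{equation}\tag{$\star$}\label{star}
\omega(A)>0,\quad c_1(A)\geq 3-\tfrac12\dim P\quad\Longrightarrow\quad c_1(A)\geq0 .
\end{equation}
This holds when the minimal Chern number satisfies $N_F\geq\frac12\dim P-2$. Since $\dim B\geq 2$ below, \eqref{star} implies the usual hypothesis for counting sections over $S^2$:
\begin{equation}\tag{W}\label{W}
\omega(A)>0,\quad c_1(A)\geq 2-n\quad\Longrightarrow\quad c_1(A)\geq0 .
\end{equation}

\medskip
\noindent\textbf{Product formula.}
Fix $\sigma\in H_2(P;\Z)$ with $\sigma_B:=\pi_*\sigma\neq0$. Let $\Jirr$ be the set of $\omega_B$-tame structures $J_B$ for which $\sigma_B$ \emph{only admits irreducible effective decompositions}. This means that every genus zero stable $J_B$-holomorphic map in the class $\sigma_B$ is simple: no nonconstant component is multiply covered, and no two have the same image. Fix $0\leq m\leq l$ and classes $c_i^B$, $c_i^F$, $c_i^P$ with
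\begin{equation}\tag{$\star\star$}\label{classes}
\begin{cases}
c_i^B=pt,\quad c_i^P=\iota_F^P(c_i^F)&\text{for } i\leq m,\\
c_i^F=[F],\quad c_i^P=PD\,\pi^*PD(c_i^B)&\text{for } i>m,
\end{cases}
\end{equation}
where $\iota_F^P$ is induced by the inclusion of a fiber. For a sphere $C$ in the class $\sigma_B$, parametrized by $u:S^2\to B$, let $P_C=P_u:=u^*P$ and let $\iota_u:P_u\to P$ be the natural map. Set
\[
B_\sigma:=\{\sigma'\in H_2(P_u;\Z)\mid (\iota_u)_*\sigma'=\sigma\}.
\]
The formula refers to a curve counted by the invariant of the base. It therefore presupposes that the expected dimension $d_B$ of the space of such curves is zero (see Remark \ref{dimension}).

\begin{thmA}[Hyvrier]
Assume \eqref{star} and $\Jirr\neq\emptyset$, and take classes as in \eqref{classes} with $d_B=0$. For an open dense set of fibered almost complex structures with $J_B\in\Jirr$,
\[
\la c_1^P,\dots,c_l^P\ra^P_{0,l,\sigma}
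=\la c_1^B,\dots,c_l^B\ra^B_{0,l,\sigma_B}\cdot
\sum_{\sigma'\in B_\sigma}\la\iota_F^{P_C}(c_1^F),\dots,\iota_F^{P_C}(c_l^F)\ra^{P_C}_{0,l,\sigma'},
\]
where $C$ is any curve counted in $\la c_1^B,\dots,c_l^B\ra^B_{0,l,\sigma_B}$. If there is no such curve, the left side is zero.
\end{thmA}

We denote the sum over $B_\sigma$ by $\nu(u)$.

The proof in \cite{H} constructs an affine connection adapted to $\pi$ and develops the combinatorics of projected stable trees. It then proves transversality for fibered structures on every stratum of stable maps in $P$, together with the corresponding cobordism statements. We use none of this. Call a counting problem \emph{enumerative} if every stable map meeting the constraints is a simple sphere, isolated and cut out transversally. If the problem in $B$ is enumerative, then every stable map in $P$ meeting the constraints lies above one of finitely many spheres. It is a section with bubbles in the fibers, and two dimension counts exclude the bubbles. This gives the following statement, which needs neither \eqref{star} nor irreducibility. Its terms are defined in Section \ref{framework}.

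\begin{thmB}
Assume \eqref{W}. Suppose that the problem in $B$ is enumerative, with solutions $u_\alpha$ of sign $\epsilon_\alpha$, and that the problem in $P$ has expected dimension zero. After an arbitrarily small perturbation of the vertical almost complex structure, the cycles in the fibers and the connection, the problem in $P$ is enumerative and its count is $\sum_\alpha\epsilon_\alpha\,\nu(u_\alpha)$.
\end{thmB}

\noindent\textbf{Earlier work.}
The description of curves in $P$ as sections above curves in $B$ goes back to \cite{LM}. The triangular form of the linearized operator, its use for orientations, and transversality above a fixed base curve appear in \cite{H}. Our point is that this last kind of transversality is enough. The arguments for sections are adapted from McDuff and Salamon \cite[Chapter 8]{MS}. Bai, Pomerleano and Xu \cite{BPX} also work above finitely many transverse base curves. They use global Kuranishi charts, and prove a nonvanishing theorem for arbitrary fibers. Finally, \cite{H} shows that the fibration $P_C$ does not depend on $C$. To compare the sets $B_\sigma$ one must also keep track of the maps to $H_2(P;\Z)$, which we do in Lemma \ref{independence}. The orbifold fibration theorem of \cite{H} is not needed for the formula and is not treated here.

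\medskip
Section \ref{framework} fixes definitions, lists the standard results we use, and proves independence of the curve. Section \ref{linear} compares solutions and signs in $P$, $B$ and $P_u$. Section \ref{structure} excludes bubbles and proves Theorem B. Section \ref{product} shows that the counts are homological intersection numbers and proves Theorem A.

\section{The framework}\label{framework}

\subsection{Fibered almost complex structures}
Let $\tau$ be a coupling form on $P$. Let $\mathcal H$ be the space of one-forms on $B$ with values in fiberwise functions of mean zero. A \emph{fibered} structure $J=(J_B,J^v,H)$ is given by a tame structure $J_B$ on $B$, a fiberwise tame structure $J^v$ on $T^vP$, and $H\in\mathcal H$. It equals $J^v$ on $T^vP$ and lifts $J_B$ on the horizontal distribution of $\tau-dH$. It is tamed by $\tau-dH+\kappa\pi^*\omega_B$ for large $\kappa$, and it makes $\pi$ holomorphic. If $u:S^2\to B$ is holomorphic, then $P_u\subset S^2\times P$ inherits a fibered structure, whose holomorphic sections are the holomorphic lifts of $u$.

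\subsection{Enumerative problems}
Let $X$ be closed symplectic, $J$ tame and $A\in H_2(X;\Z)$. Let $f:Z\to X^l$ be a product of $l$ smooth maps from closed oriented manifolds to $X$. A \emph{solution} of the problem $(X,J,A,f)$ is a stable map $v\in\overline{\M}_{0,l}(X,A,J)$ together with a point $y\in Z$ such that $ev(v)=f(y)$. The \emph{expected dimension} is
\[
\dim X+2c_1(A)+2l-6-(l\dim X-\dim Z).
\]

\begin{defn}
A solution is \emph{transverse} if $v$ is a simple map with domain $S^2$, the linearized Cauchy--Riemann operator $D_v$ is onto, and $ev$ is transverse to $f$ at $(v,y)$. A problem of expected dimension zero is \emph{enumerative} if all its solutions are transverse. Its \emph{count} is the sum of their intersection signs.
\end{defn}

\begin{lem}\label{stability}
An enumerative problem has finitely many solutions. For every $J'$ close to $J$ in the $C^\infty$ topology, the problem $(X,J',A,f)$ is enumerative with the same count.
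\end{lem}

\begin{proof}
Let $J_k\to J$. By Gromov compactness, any sequence of $J_k$-solutions has a subsequence converging to a $J$-solution. The limit has domain $S^2$, so the convergence is smooth after reparametrization. By the implicit function theorem, near each $J$-solution there is exactly one $J'$-solution, which is transverse and has the same sign. Both claims follow.
\end{proof}

The invariant $\la c_1,\dots,c_l\ra^X_{0,l,A}$ is the count of an enumerative problem whose cycles represent the $c_i$. It is zero by convention if the expected dimension is not zero. Whenever the evaluation map on simple spheres is a pseudo-cycle, as in \cite{H,MS}, the count is its usual intersection number with $f$. Indeed, its limit set consists of evaluations of nodal or non-simple stable maps, and these miss $f$. Proposition \ref{pseudocycle} shows that in the setting of Theorem A the counts in $B$ and $P$ depend only on the classes $c_i$, multilinearly.

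By Thom's theorem \cite{T}, we may pass to multiples and represent $c_i^B$ by a map $f_i:M_i\to B$ from a closed oriented manifold. For $i\leq m$, $M_i$ is a point with image $b_i$, and we likewise represent $c_i^F$ by $g_i:N_i\to F_{b_i}$. The \emph{problem in $B$} and the \emph{problem in $P$} have classes $\sigma_B$ and $\sigma$, and cycles
\[
Z^B=\prod_i M_i,\qquad Z^P=\prod_{i\leq m}N_i\times\prod_{i>m}f_i^*P .
\]
The projection $Z^P\to Z^B$ is a fiber bundle. Above a solution $(u,\x)$ of the problem in $B$, with marked points $\x=(x_1,\dots,x_l)$, its fiber is
\[
Z^F=\prod_{i\leq m}N_i\times\prod_{i>m}F_{u(x_i)} .
\]
We map the $i$th factor of $Z^F$ to the fiber of $P_u$ over $x_i$. This defines a \emph{problem in $P_u$} for each $\sigma'\in B_\sigma$. These $\sigma'$ have degree one over $S^2$, because $\sigma_B$ has positive area and hence infinite order. The problems in $P_u$ have expected dimension
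\[
d_F=2n+2c^v(\sigma)-\sum_{i\leq m}(2n-\dim N_i),
\]
and the problem in $P$ has expected dimension $d_B+d_F$.

\subsection{Standard results}
Besides Gromov compactness, we use the following facts. ``Generic'' means in a residual set. As in \cite[\S3.2]{MS}, genericity follows from the Sard--Smale theorem once the relevant universal linearized operator is onto.

\begin{enumerate}
\item[(S1)] At a simple sphere, the linearized operator becomes onto when $J$ is also allowed to vary. A generic tame $J$ is \emph{regular}: the simple stable maps of each combinatorial type, with class $A$, $l$ marked points and $e$ nodes, form a transversally cut out manifold of dimension $\dim X+2c_1(A)+2l-6-2e$ \cite[\S\S3.2, 6.2]{MS}.

\item[(S2)] A stable map covers distinct simple spheres $v_j$ with multiplicities $m_j\geq1$, and its class is $\sum m_j[v_j]$. It has the same image and the same value of $ev$ as a simple stable map whose nonconstant components are the $v_j$, called a \emph{reduction} \cite[\S6.1]{MS}.

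\item[(S3)] Let $E\to S^2$ be a Hamiltonian fibration whose fiber satisfies \eqref{W}, and let $\sigma'$ be a class of degree one over $S^2$. For generic fibered structures, $ev:\M_{0,l}(E,\sigma')\to E^l$ is a pseudo-cycle. The resulting invariants depend only on the Hamiltonian isomorphism type of $(E,\sigma')$ \cite[\S\S8.5, 8.6]{MS}. By Lemma \ref{stability}, every enumerative problem for a fibered structure on $E$ computes them.

\item[(S4)] The orbits of a loop in $\Ham(F,\omega)$ are contractible. This is a well-known consequence of the existence of contractible periodic orbits; see \cite[\S9.1]{MS} and \cite[\S1.5]{LM}.
\end{enumerate}

The sum $\nu(u)$ is finite by Gromov compactness, since all classes in $B_\sigma$ have the same area.

\subsection{Independence of the curve}

\begin{lem}\label{independence}
If $u_0,u_1:S^2\to B$ are homologous, there is an isomorphism of Hamiltonian fibrations $\Phi:P_{u_0}\to P_{u_1}$ such that $(\iota_{u_1})_*\Phi_*=(\iota_{u_0})_*$ on $H_2(P_{u_0};\Z)$. In particular, $\nu(u_0)=\nu(u_1)$.
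\end{lem}

\begin{proof}
The statement is unchanged by homotopies of the $u_j$, so assume that both map to the $2$-skeleton $K$ of $B$. The kernel of $H_2(K;\Z)\to H_2(B;\Z)$ is generated by the attaching spheres of the $3$-cells, which are null-homotopic in $B$. After adding such spheres to $u_1$, we have $[u_0]=[u_1]$ in $H_2(K;\Z)$.

Let $G=\Ham(F,\omega)$, and let $G_0$ be the identity component of the stabilizer of a point $p\in F$. By (S4) and the exact sequence of the fibration $G\to F$, $g\mapsto g(p)$, the map $\pi_1G_0\to\pi_1G$ is onto. The bundle $P$ is trivial over the $1$-skeleton, and is attached over each $2$-cell by a loop in $G$. We may take these loops in $G_0$. Then $P|_K$ has structure group $G_0$, and $p$ defines a section $s:K\to P$.

Since $G_0$ is connected, this bundle has a primary obstruction class $o\in H^2(K;\pi_1G_0)$, and its pull-back by $u_j$ is classified by $\la o,[u_j]\ra$. So there is an isomorphism of $G_0$-bundles $\Phi:P_{u_0}\to P_{u_1}$. It takes the section $u_0^*s$ to $u_1^*s$, and both have image $s_*[u_0]=s_*[u_1]$ in $H_2(P;\Z)$. It also acts as the identity on the homology of the fiber, because $G$ is connected. As $H_2(P_{u_0};\Z)$ is generated by one section and the classes in the fiber, the first claim follows. The second follows from (S3), after smoothing $\Phi$.
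\end{proof}

\section{The Cauchy--Riemann problem above a base curve}\label{linear}

In this section and the next, the problem in $B$ is enumerative and $d_F=0$. We fix a representative $(u_\alpha,\x_\alpha)$ of each solution in $B$, and denote its sign by $\epsilon_\alpha$.

\begin{lem}\label{bijection}
Composition with the maps $\iota_{u_\alpha}$ is a bijection from the disjoint union, over $\alpha$ and $\sigma'\in B_\sigma$, of the solution sets in $P_{u_\alpha}$ to the solution set in $P$.
\end{lem}

\begin{proof}
Let $v:\Sigma\to P$ be a solution. Stabilizing $\pi\circ v$ gives a solution in $B$. So there are an index $\alpha$ and a holomorphic map $q:\Sigma\to S^2$ of degree one, taking the marked points to $\x_\alpha$, with $\pi\circ v=u_\alpha\circ q$. The map $q$ is unique because $u_\alpha$ is simple. Then $(q,v):\Sigma\to P_{u_\alpha}\subset S^2\times P$ is the unique solution in $P_{u_\alpha}$ that gives $v$. Conversely, a solution in $P_{u_\alpha}$ consists of a section and of components in the fibers. No nonconstant component is collapsed by $\iota_{u_\alpha}$, so its image is a solution in $P$.
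\end{proof}

Write $(u,\x)=(u_\alpha,\x_\alpha)$. Let $s$ be a holomorphic section of $P_u$ which is a solution, and let $D_s$ be the linearized operator on vertical vector fields along $s$. Call $s$ \emph{nondegenerate} if $D_s$ is onto and the evaluation of sections at $\x$ is transverse to $Z^F\to\prod_iF_{u(x_i)}$ at this solution. It then has an intersection sign $\epsilon(s)$.

\begin{lem}\label{signs}
A nondegenerate section $s$ gives a transverse solution in $P$ of sign $\epsilon_\alpha\epsilon(s)$, and a transverse solution in $P_u$ of sign $\epsilon(s)$.
\end{lem}

\begin{proof}
The sphere $v=\iota_u\circ s$ is simple because $u$ is. Every map $w:S^2\to P$ satisfies $d\pi\circ\delbar_Jw=\delbar_{J_B}(\pi\circ w)$. The linearization of a section of a bundle at a zero involves no choice of connection, so differentiating at $w=v$ gives
\[
d\pi\circ D_v=D_u\circ d\pi .
\]
Thus $D_v$ restricts to $D_s$ on vertical vector fields and induces $D_u$ on the quotient. Both are onto. By the snake lemma $D_v$ is onto, and
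\[
0\to\ker D_s\to\ker D_v\to\ker D_u\to0
\]
is exact. The kernels are oriented by deforming each operator linearly to its complex linear part. Since $T^vP$ is a complex subbundle, the deformation $D_v^t$ induces the deformations $D_s^t$ and $D_u^t$. The isomorphism $\det D_v^t\cong\det D_s^t\otimes\det D_u^t$ is continuous in $t$ and respects the complex orientations at the complex linear end. So the sequence respects orientations.

Let $\M^P$ and $\M^B$ be the moduli spaces of marked spheres near $(v,\x)$ and $(u,\x)$. Adding the variations of the marked points and dividing by $\mathfrak{sl}_2(\C)$, we get a commutative diagram whose rows are short exact sequences:
\[
\begin{CD}
\ker D_s\oplus TZ^F @>>> T\M^P\oplus TZ^P @>>> T\M^B\oplus TZ^B\\
@VVV @VVV @VVV\\
\bigoplus_iT^v_{v(x_i)}P @>>> T(P^l) @>>> T(B^l).
\end{CD}
\]
Each vertical arrow is the differential of the evaluation map minus that of the cycle. The rows respect orientations: no sign arises from reordering, since $F$, $B$, $Z^F$, $Z^B$ and the moduli spaces have even dimension. The outer arrows are isomorphisms of signs $\epsilon(s)$ and $\epsilon_\alpha$. Hence the middle arrow is an isomorphism of sign $\epsilon_\alpha\epsilon(s)$.

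For the second claim, apply the first to the fibration $P_u\to S^2$. Its base problem asks for a map of degree one through $x_1,\dots,x_l$. This has the single solution $(\mathrm{id},\x)$, which is transverse and positive.
\end{proof}

\section{Structure theorem}\label{structure}

\begin{prop}\label{nobubbles}
Assume \eqref{W}. Choose generically first $J^v$, then the cycles $g_i$, then $H$. Then, for every $\alpha$ and $\sigma'\in B_\sigma$, every solution in $P_{u_\alpha}$ is a nondegenerate section.
\end{prop}

\begin{proof}
There are finitely many $\alpha$ and each condition below is generic, so we may fix $(u,\x)=(u_\alpha,\x_\alpha)$. Recall that $u(x_i)=b_i$ for $i\leq m$. The constraints at the remaining marked points only prescribe the fibers in which these points lie.

\smallskip
\noindent\emph{Step 1: choice of $J^v$.}
Consider pairs $(z,w)$, where $z\in S^2$ and $w$ is an unparametrized simple holomorphic sphere of Chern number $k$ in $F_{u(z)}$. Every variation of the almost complex structure on one fiber extends to a variation of $J^v$. By (S1), for generic $J^v$ these pairs form a manifold of dimension $2n+2k-4$, and the structures on the fibers $F_{b_i}$, $i\leq m$, are regular. If this manifold is nonempty then $k\geq2-n$, and \eqref{W} gives $k\geq0$. Hence
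\begin{equation}\label{positive}
\text{every holomorphic sphere in a fiber of $P_u$ has Chern number $\geq0$.}
\end{equation}
Adding a marked point to $w$, we obtain a manifold $V_k$ of dimension $2n+2k-2$, with an evaluation map to $P_u$ of codimension $4-2k$.

\smallskip
\noindent\emph{Step 2: choice of the cycles.}
Let $i\leq m$. By (S1), the nonconstant simple stable maps in $F_{b_i}$ with two marked points and Chern number $k$ form countably many manifolds $T$, each of dimension at most $2n+2k-2$. By Sard's theorem we may move $g_i$ so that it is transverse to the second evaluation map of every such $T$. The fiber products $T\times_{F_{b_i}}N_i$ then have dimension at most $\dim N_i+2k-2$. We map them to $F_{b_i}$ by the first evaluation, and call them the \emph{extensions of $N_i$ of Chern number $k$}.

\smallskip
\noindent\emph{Step 3: choice of $H$.}
Let $s$ be a holomorphic section and $z_1,\dots,z_r\in S^2$ distinct points. A variation $h\in\mathcal H$ contributes to the linearized equation the term $X_h^{0,1}$, where $X_h$ is the one-form on $S^2$ given by the Hamiltonian vector fields of $u^*h$ along $s$. We claim that, for $p>2$, the operator
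\begin{align*}
W^{1,p}(s^*T^vP_u)\oplus\mathcal H&\longrightarrow L^p(\Lambda^{0,1}\otimes s^*T^vP_u)\oplus\bigoplus_jT^v_{s(z_j)}P_u,\\
(\xi,h)&\longmapsto\big(D_s\xi+X_h^{0,1},\ \xi(z_1),\dots,\xi(z_r)\big)
\end{align*}
is onto. Its image is closed of finite codimension, since $D_s$ is Fredholm. Let $(\eta,\lambda)$ annihilate the image. Away from the $z_j$, the form $\eta$ is a weak solution of $D_s^*\eta=0$, hence smooth. Let $z\neq z_1,\dots,z_r$ be a point with $du(z)\neq0$ and $u^{-1}(u(z))=\{z\}$. A suitable $h$ gives $X_h^{0,1}(z)$ any prescribed value. Multiplying $h$ by a cut-off function on $B$ concentrates $X_h^{0,1}$ in an arbitrarily small neighborhood of $z$. Hence $\eta(z)=0$. Such points $z$ are dense because $u$ is simple \cite[\S2.5]{MS}. So $\eta=0$, and then $\lambda=0$, which proves the claim.

Thus the universal space of holomorphic sections is a manifold, on which evaluation at distinct points is a submersion onto the product of the corresponding fibers. By the Sard--Smale theorem, a generic $H$ has the following properties.
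\begin{enumerate}
\item[(a)] Every $D_s$ is onto. So the holomorphic sections with $c^v(s)=c$ form a manifold $S_c$ of dimension $2n+2c$.
\item[(b)] The map $e:S_c\to\prod_{i\leq m}F_{b_i}$, $s\mapsto(s(x_i))_{i\leq m}$, is transverse to every product $W_1\times\dots\times W_m$ in which $W_i$ is $N_i$ or an extension of $N_i$.
\item[(c)] The map $(s,z)\mapsto(e(s),s(z))$, defined on $S_c\times(S^2\setminus\{x_1,\dots,x_m\})$, is transverse to every $N_1\times\dots\times N_m\times V_k$.
\end{enumerate}

\smallskip
\noindent\emph{Step 4: there are no bubbles.}
A solution in $P_u$ consists of a section $s\in S_c$ and of trees of spheres in the fibers, attached to $s$ at distinct points. The $i$th marked point lies over $x_i$, so each tree carries at most one marked point. By stability, every tree is nonconstant. Let $I$ be the set of $i\leq m$ for which a tree is attached at $x_i$.

Suppose that $I\neq\emptyset$. For $i\in I$, the tree at $x_i$ carries the $i$th marked point. Marking also the point where it is attached, we obtain a stable map in $F_{b_i}$ with two marked points. Its reduction (S2) shows that $s(x_i)$ lies in the image of an extension $W_i$ of $N_i$, of some Chern number $k_i$. By \eqref{positive}, $c+\sum_{i\in I}k_i\leq c^v(\sigma)$. Put $W_i=N_i$ for $i\notin I$. Then the transverse intersection in (b) is nonempty, yet its dimension is
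\[
2n+2c-\sum_{i\leq m}(2n-\dim W_i)\leq d_F-2\Big(c^v(\sigma)-c-\sum_{i\in I}k_i\Big)-2|I|<0 .
\]

So $I=\emptyset$, and $s$ itself meets the cycles $N_i$. Suppose that a tree is attached at some $z\notin\{x_1,\dots,x_m\}$. Then $s(z)$ lies on a simple sphere covered by the tree, of some Chern number $k$. By \eqref{positive}, $c+k\leq c^v(\sigma)$. The transverse intersection in (c) is nonempty, yet its dimension is
\[
(2n+2c+2)-\sum_{i\leq m}(2n-\dim N_i)-(4-2k)=d_F-2\big(c^v(\sigma)-c-k\big)-2<0 .
\]
Hence there are no trees. The section $s$ is nondegenerate by (a), and by (b) with all $W_i=N_i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Make the choices of Proposition \ref{nobubbles}; they do not affect the problem in $B$. By Lemmas \ref{bijection} and \ref{signs}, the problems in $P$ and in every $P_{u_\alpha}$ are enumerative, and the count in $P$ is
\[
\sum_\alpha\epsilon_\alpha\sum_s\epsilon(s),
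\]
where $s$ runs over the solutions in $P_{u_\alpha}$. By Lemma \ref{signs} and (S3), the inner sum is $\nu(u_\alpha)$.
\end{proof}

\section{The product formula}\label{product}

\subsection{The counts as intersection numbers}
We check that the counts in $P$ and $B$ do not depend on the choice of cycles. This is the only place where the full hypothesis \eqref{star} is used. Because of Lemma \ref{stability}, we can work with nearby structures that are not fibered, for which transversality is standard. A \emph{fiber class} is the image in $H_2(P;\Z)$ of some $A\in\pi_2(F)$ with $\omega(A)>0$.

\begin{lem}\label{multiplicity}
Let $J$ be fibered, with $J_B\in\Jirr$, and let $J'$ be any almost complex structure on $P$ sufficiently close to $J$. If a simple sphere has multiplicity at least $2$ in a stable $J'$-holomorphic map of class $\sigma$, then it represents a fiber class. Moreover, $\Jirr$ is open.
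\end{lem}

\begin{proof}
Otherwise there are $J_k\to J$ and stable $J_k$-holomorphic maps of class $\sigma$, covering simple spheres $v_{j,k}$ with multiplicities $m_{j,k}$, such that $m_{1,k}\geq2$ and $[v_{1,k}]$ is not a fiber class. The total area is fixed, and the area of each sphere has a uniform positive lower bound. After passing to a subsequence, the number of spheres and the multiplicities $m_j=m_{j,k}$ are constant. We may also assume that $v_{j,k}$ converges to a stable $J$-holomorphic map $v_j$ in the same class.

The union of the images of the $v_j$ is connected, and $\sum m_j[v_j]=\sigma$. Take $m_j$ copies of each map $\pi\circ v_j$, join them along a tree at points where their images meet, and stabilize. (If an attaching point is already a node, insert a constant component.) The result is a stable $J_B$-holomorphic map of class $\sigma_B$, which is simple by hypothesis. As $m_1\geq2$, the map $\pi\circ v_1$ must be constant. So $[v_1]$ is a fiber class, a contradiction.

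When $F$ is a point there are no fiber classes, and the first claim says that $\Jirr$ is open.
\end{proof}

\begin{prop}\label{pseudocycle}
Assume \eqref{star}, and let $J$ be fibered with $J_B\in\Jirr$. For every regular $J'$ close to $J$, the evaluation map $ev_{J'}$ on simple marked spheres of class $\sigma$ is a pseudo-cycle in $P^l$. The count of an enumerative problem $(P,J,\sigma,f)$ equals $ev_{J'}\cdot f$ for $J'$ close enough to $J$. It therefore depends only on the homology classes of the cycles, multilinearly. The same holds for $(B,J_B,\sigma_B)$.
\end{prop}

\begin{proof}
Consider a non-simple stable $J'$-holomorphic map of class $\sigma=\sum m_j[v_j]$. If $m_j\geq2$, then $[v_j]$ is a fiber class by Lemma \ref{multiplicity}. Regularity gives $c_1([v_j])\geq3-\frac12\dim P$, and on fiber classes $c_1$ agrees with the Chern class of $F$. So $c_1([v_j])\geq0$ by \eqref{star}. The reduction of the map thus has Chern number at most $c_1(\sigma)$. It also has a node, since it contains a fiber class and $\sigma_B\neq0$.

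By (S1) and (S2), the evaluations of all nodal or non-simple stable maps are therefore covered by manifolds of dimension at least two less than that of the space of simple spheres. Hence $ev_{J'}$ is a pseudo-cycle. By Lemma \ref{stability}, the count for $J$ is the count for $J'$, which is $ev_{J'}\cdot f$. This intersection number depends only on the homology class of $f$ \cite[\S6.5]{MS}, and two choices of $f$ can be compared using the same $J'$. For $B$, take $F$ to be a point.
\end{proof}

\subsection{Proof of Theorem A}
If $d_F\neq0$, both sides vanish by convention, so assume $d_F=0$. Start from any fibered structure with $J_B\in\Jirr$. Since $\Jirr$ is open, a small perturbation makes $J_B$ regular while keeping it in $\Jirr$. All stable maps of class $\sigma_B$ are then simple, and they form the manifolds of (S1). Move the cycles $f_i$ so that their product is transverse to the evaluation maps of all these manifolds. As $d_B=0$, it misses the nodal ones. So the problem in $B$ is enumerative.

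By Theorem B, a further small perturbation makes the problem in $P$ enumerative, with count $\sum_\alpha\epsilon_\alpha\nu(u_\alpha)$. This is zero if there is no $u_\alpha$. Otherwise, let $C$ be one of these curves, parametrized by $u$. All the $u_\alpha$ represent $\sigma_B$, so Lemma \ref{independence} gives
\[
\la c_1^P,\dots,c_l^P\ra^P_{0,l,\sigma}
=\Big(\sum_\alpha\epsilon_\alpha\Big)\,\nu(u)
=\la c_1^B,\dots,c_l^B\ra^B_{0,l,\sigma_B}\cdot\nu(u).
\]
The formula thus holds on a dense set of fibered structures. It persists near each of them: the two counts are locally constant by Lemma \ref{stability}, and $\nu(u)$ depends only on $\sigma$ and the classes $c_i^F$ by Lemma \ref{independence}. \qed

\begin{rem}\label{dimension}
The condition $d_B=0$ is implicit in the statement of \cite{H}, and it cannot be dropped by reading the right side as zero. If $d_B<0$, there are generically no solutions in $B$, hence none in $P$, and that reading is correct. For $d_B>0$, consider $P=\mathbb P(\mathcal O(-2)\oplus\C)\to\CP^2$, a fibration used in \cite{H} for a different purpose. Let $\sigma$ be the class of a line in the section with normal bundle $\mathcal O(-2)$. The holomorphic curves of class $\sigma$ meeting a given fiber form a pencil of lines, with obstruction bundle $\mathcal O(-1)$. So $\la[F]\ra^P_{0,1,\sigma}=-1$, whereas $\la pt\ra^{\CP^2}_{0,1,\sigma_B}=0$ because $d_B=2$.
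\end{rem}

\begin{thebibliography}{LMP}

\bibitem[BPX]{BPX}
S.~Bai, D.~Pomerleano and G.~Xu, \emph{Cohomological splitting over rationally connected bases}, arXiv:2406.00931.

\bibitem[H]{H}
C.~Hyvrier, \emph{A product formula for Gromov--Witten invariants}, J. Symplectic Geom. \textbf{10} (2012); arXiv:0904.1492.

\bibitem[KM]{KM}
M.~Kontsevich and Yu.~Manin, \emph{Quantum cohomology of a product} (with an appendix by R.~Kaufmann), Invent. Math. \textbf{124} (1996), 313--339.

\bibitem[LM]{LM}
F.~Lalonde and D.~McDuff, \emph{Symplectic structures on fiber bundles}, Topology \textbf{42} (2003), 309--347; arXiv:math/0010275.

\bibitem[LMP]{LMP}
F.~Lalonde, D.~McDuff and L.~Polterovich, \emph{Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. \textbf{135} (1999), 369--385.

\bibitem[MS]{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc. Colloq. Publ. \textbf{52}, 2012.

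\bibitem[RT]{RT}
Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. \textbf{42} (1995), 259--367.

\bibitem[Se]{Se}
P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997), 1046--1095.

\bibitem[T]{T}
R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}

\end{document}
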